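\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath}

\begin{document}
\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\Proof}{\noindent{\bf Proof \ }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{center}
{\Large\bf Polynomial thresholds for frame difference families, 1-rotational resolvable designs and cyclic difference matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract:} We prove that there is an absolute constant $C$ with the following property. For $k\geq3$ and $u\geq k^C$, an elementary frame difference family with block size $k$ over $\Z_{(k-1)u}$ exists if and only if $u\equiv1\pmod k$ and $(k,u)\not\equiv(3,2),(3,3)\pmod4$. This determines, beyond a polynomial bound, the orders of the resolvable Steiner 2-designs that are 1-rotational over a cyclic group. We also prove that $\Z_v$ has a difference matrix with $k$ rows for every odd $v\geq k^C$. The applications include optimal constant composition codes, strictly optimal frequency hopping sequences, and polynomially many mutually orthogonal Latin squares based on any cyclic group of odd order.

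\section{Introduction}

We write $I_n=\{0,1,\dots,n-1\}$. For real $x$, $\lfloor x\rceil$ is a nearest integer and $\|x\|$ is the distance to it. Constants implied by $O(\cdot)$ are absolute unless a subscript indicates otherwise.

A $(v,k,1)$-RBIBD consists of $v$ points, a collection of $k$-subsets covering each pair of points exactly once, and a partition of this collection into partitions of the point set. It is {\em $1$-rotational} over a group $G$ if $G$ preserves this structure, fixes one point and is regular on the other points.

Let $N$ be a subgroup of order $k-1$ of an abelian group $G$. An {\em elementary $(G,N,k,1)$ frame difference family} (FDF) is a family of $k$-subsets of $G$ with two properties. Its differences list $G\setminus N$ exactly once, and the elements of its members represent each nontrivial coset of $N$ exactly once (see \cite{b99}).

\begin{proposition}\label{equiv}{\rm\cite{bz}}
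A $1$-rotational $(|G|+1,k,1)$-RBIBD over $G$ exists if and only if there is an elementary $(G,N,k,1)$-FDF for some subgroup $N$ of order $k-1$.
\end{proposition}

A $(G,k,1)$ {\em difference matrix} (DM) is a $k\times|G|$ matrix over $G$ in which the difference of any two rows lists $G$. Such matrices are the main ingredient of recursive constructions for FDFs.

Buratti, Yan and Wang \cite{byw} and Costa, Feng and Wang \cite{cfw} constructed elementary FDFs over $N\times\F_q^+$ by imposing cyclotomic conditions on strong difference families. Much of \cite{cfw} is devoted to lowering the bound on $q$. The bounds obtained there, for special values of $k$, still have size $k^{(2+o(1))k}$, and $q$ must be a prime power. For general cyclic groups, even the problem without the frame condition is described in \cite{lfwz} as far from settled when $k\geq5$. For difference matrices over $\Z_v$, the multiplication table gives only as many rows as the least prime factor of $v$; see \cite{evans} for further results.

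We solve both existence problems in cyclic groups whose order exceeds a fixed power of $k$. The constant $C$ below is absolute.

\begin{theorem}\label{mainF}
Let $k\geq3$ and $u\geq k^C$. An elementary FDF with block size $k$ over $\Z_{(k-1)u}$, or equivalently a $1$-rotational $((k-1)u+1,k,1)$-RBIBD over this group, exists if and only if
\begin{equation}\label{adm}
u\equiv1\pmod k\quad\mbox{and}\quad(k,u)\not\equiv(3,2),(3,3)\pmod4.
\end{equation}
\end{theorem}

\begin{theorem}\label{mainD}
Let $k\geq3$ and $v\geq k^C$. A $(\Z_v,k,1)$-DM exists if and only if $v$ is odd.
\end{theorem}

For $k=3$, (\ref{adm}) is the condition of Phelps and Rosa \cite{pr} for 1-rotational triple systems.

A base block has $k$ elements but $\binom k2$ pairs of differences, so methods that select unstructured blocks can only be expected to work at orders exponential in $k$. In Section 2 we replace cyclotomy by a construction that prescribes information about all differences at once, provided that this information forms a matrix of bounded rank. It is in the spirit of Wilson's use of vector spaces to reduce the index of a design \cite{wilson}.

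In Section 3 we cover almost all differences. We arrange that they come in long intervals, which can be moved slightly to fit any modulus. A related idea, with relative error $\exp(-c\sqrt{\log v})$, was used for difference bases by Li, Li and Luo \cite{lll}. For nearly perfect invariant packings with $k$ fixed, see Chee \cite{chee}.

Sections 4 and 5 make the covering exact by absorption. They adapt algebraic templates and clique exchanges from Keevash \cite{keevash}, partite absorbers from \cite{bklot}, absorbers for all subgraphs of a given graph from Delcourt and Postle \cite{dp}, and Montgomery's robust matchings \cite{mont}, which were applied to groups in \cite{mp}. Our task there is to keep every loss polynomial in $k$. Section 6 contains the applications.

\section{Basic lemma on arrays with prescribed differences}

We use three classical facts.
\begin{itemize}
\item For large $x$ there is a prime in $[x-x^{0.6},x]$ \cite{bhp}.
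\item Each reduced residue class modulo $J\geq2$ contains a prime at most $J^{O(1)}$ \cite{linnik}.
\item For a prime $\ell$, the group $\Z_{\ell^2+\ell+1}$ has a {\em planar difference set}: a set of $\ell+1$ elements representing each nonzero element exactly once as a difference \cite{singer}.
\end{itemize}

A column of an array with row set $X$ is written $(s_x)_{x\in X}$. An array over a group is {\em separating} if, for each fixed pair $x\neq x'$, the difference $s_x-s_{x'}$ determines the column. A map $\sigma$ is {\em even} if $\sigma(-d)=\sigma(d)$.

\begin{lemma}\label{basic}
Let $X$ be a finite set, let $n,R,J$ be positive integers and let $0<\eps<1/2$. There are an integer $M\leq(|X|RJ/\eps)^{O_n(1)}$ coprime to $J$, a planar difference set $S\subset\Z_M$ and an even map $\sigma:\Z_M\to I_R$ with the following property. For every symmetric $X\times X$ matrix $A$ with entries in $I_R$ and rational rank at most $n$, there is a separating array with entries in $S$ and at least $(1-\eps)M/R$ columns, each satisfying
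$$s_x\neq s_{x'},\qquad\sigma(s_x-s_{x'})=A_{xx'}\qquad(x\neq x').$$
If $R\geq\max(|X|,10/\eps)$ is prime, the same statement, without the evenness of $\sigma$, holds for skew-symmetric matrices of rank at most $n$ over $\F_R$.
\end{lemma}

\Proof In the symmetric case put $\nu=2$ and let $q$ be the least prime exceeding $\max(|X|,10R/\eps)$. In the skew case put $\nu=1$ and $q=R$. Identify $X$ with $I_{|X|}$. On $H=\F_q\times\F_q^{3n}\times\F_q^{3n}\times\F_q$ define
$$\tau(c,a,b,e)=(ce-a\cdot b)/c^\nu\qquad(c\neq0).$$
For $\lambda\in\F_q^*$ and $\alpha,\beta\in\F_q^{3n}$, let $T_{\lambda,\alpha,\beta}$ be the linear map sending $(c,a,b,e)$ to
$$\big(\lambda c,\ \lambda(a+c\alpha),\ \lambda^{\nu-1}(b+c\beta),\ \lambda^{\nu-1}(e+a\cdot\beta+b\cdot\alpha+c\,\alpha\cdot\beta)\big).$$
It preserves $\tau$. The image of a given vector with $c\neq0$ determines $\lambda,\alpha,\beta$.

The matrix $\big(\frac12(x-x')^\nu A_{xx'}\big)$ over $\F_q$ is symmetric, has zero diagonal and has rank at most $3n$. Write its entries as $a_x\cdot b_{x'}$ with $a_x,b_{x'}\in\F_q^{3n}$. For $z\in I_{\lfloor q/R\rfloor}$ put $h_x=(x,a_x,b_x,Rzx)$; in the skew case $z=0$. Then
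$$\tau(h_x-h_{x'})=A_{xx'}+Rz\in I_q.$$

Choose a prime $\ell\equiv-1\pmod J$, of polynomial size but so large that the greatest prime $p\leq\ell/|H|$ satisfies $p\geq|X|$ and $p|H|\geq(1-\eps/10)(\ell+1)$. Put $M=\ell^2+\ell+1$, so that $M\equiv1\pmod J$. Identify $H\times\F_p$ with a subset of a planar difference set $S\subset\Z_M$. If $s\neq s'$ in $S$ correspond to $(h,f),(h',f')$ and $\tau(h-h')$ is defined, let $\sigma(s-s')$ be this element of $I_q$ reduced modulo $R$. Put $\sigma=0$ elsewhere. This map is even when $\nu=2$.

Take the columns
$$s_x=(T_{\lambda,\alpha,\beta}h_x+h,\ f+xg)$$
for all $z,\lambda,\alpha,\beta$, all $h\in H$ and all $f,g\in\F_p$. For $x\neq x'$, the difference $s_x-s_{x'}\in\Z_M$ is nonzero and so determines both entries. These determine $z$ through $\tau$, then $\lambda,\alpha,\beta$, and then $h,f,g$. The number of columns is $\lfloor q/R\rfloor(q-1)q^{6n}|H|p^2\geq(1-\eps)M/R$. \qed

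In the next lemma the prescribed value can be read from a rounded difference. This will allow two consecutive differences to share information.

\begin{lemma}\label{round}
Let $X,n,R,J,\eps$ be as above, let $\xi\in\{1,2,3\}$ and fix $a_x\in I_8$ for $x\in X$. There are $M\leq(|X|RJ/\eps)^{O_n(1)}$ coprime to $6J$ and an even map $\sigma:\Z_M\to I_R$ with the following property. For each symmetric $A$ as in Lemma $\ref{basic}$ there is a separating array over $\Z_{8M}$ with at least $(1-\eps)M/R$ columns and with $s_x\equiv a_x\pmod8$, such that for $x\neq x'$ and $s=s_x-s_{x'}$:
\begin{itemize}
\item[$(1)$] $(a_x,a_{x'},s)$ determines $s_x$, $s_{x'}$ and $A_{xx'}$, by a rule independent of $A,x,x'$;
\item[$(2)$] if $\|\xi s/8\|\leq1/4$, then $A_{xx'}=\sigma(\lfloor\xi s/8\rceil)$.
\end{itemize}
\end{lemma}

\Proof We use a device familiar from hat guessing games. The 4-cube has a perfect matching with two edges in each direction, namely
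$$*010,\quad *011,\quad 1{*}00,\quad 1{*}01,\quad 01{*}0,\quad 01{*}1,\quad 000*,\quad 111*.$$
Write each symbol of $I_{2R}$ as $Rb+f$, with a bit $b$ and a remainder $f\in I_R$. Consider a word in $I_{2R}^4$, with positions indexed by $\Z_4$. Its {\em free position} $j$ is the direction of the matching edge containing its four bits. Its {\em value} is the remainder in position $j+1$. Changing the symbol in the free position changes neither $j$ nor the value. A word is specified by its value, its free position, and a further datum $e$ with $4R^3$ possibilities: one of two edges, the free symbol, and two remainders.

Apply Lemma \ref{basic} five times, with rank bound $64(n+1)$ and error $\eps/5$. We obtain moduli $M_0,\dots,M_4$, coprime to each other and to $6J$, maps $\sigma_0,\dots,\sigma_3$ into $I_{2R}$, and a map $\sigma_4$ into $I_4$. Put $M=M_0\cdots M_4$, and let $\sigma(t)$ be the value of the word $(\sigma_0(t),\dots,\sigma_3(t))$.

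For $i\in I_4$, identified with $\Z_4$, define $\psi_i:\Z_{8M}\to\Z_M$ by $\psi_i(t)=\lfloor\xi t/8+i/4\rfloor$. Call $(a,a')$ {\em close} if $\|\xi(a-a')/8\|\leq1/4$. For a close pair and $t\equiv a$, $t'\equiv a'\pmod8$, we have
$$\psi_i(t)-\psi_i(t')=\lfloor\xi(t-t')/8\rceil$$
for all $i$ but at most one. Indeed, a half-open interval of length at most $1/4$ contains an integer for at most one of the four shifts $i/4$. The exception $i(a,a')$ depends only on $a,a'$ and is symmetric in them. Put $i(a,a')=0$ if there is no exception.

Fix $e$ and $\rho,\rho'\in\Z_4$. Attach to $(x,x')$ a word with value $A_{xx'}$ and datum $e$, and a fifth symbol, as follows. If $(a_x,a_{x'})$ is close, the free position is $i(a_x,a_{x'})-\rho$ and the fifth symbol is $\rho'$. Otherwise they are $\rho'$ and $\rho$. This gives five symmetric matrices. On each of the 64 submatrices determined by $(a_x,a_{x'})$, each of them is a constant or a constant plus $A$. Hence their ranks are at most $64(n+1)$.

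Choose a column $s^{(j)}$ from each of the five resulting arrays, and define $s_x$ by
$$s_x\equiv a_x\pmod8,\qquad s_x\equiv s_x^{(4)}\pmod{M_4},$$
$$\psi_{j+\rho}(s_x)\equiv s_x^{(j)}\pmod{M_j}\qquad(j\in\Z_4).$$
There is a unique solution, because $\psi_i(a+8t)=\psi_i(a)+\xi t$. All choices together give at least $64R^3(1-\eps)M/(4(2R)^4)=(1-\eps)M/R$ columns.

For a close pair, the word $(\sigma_j(\lfloor\xi s/8\rceil))_{j\in\Z_4}$ agrees with the attached word outside its free position. This proves (2), and the free position reveals $\rho$. For any other pair, $\rho=\sigma_4(s)$. From $a_x,a_{x'},s,\rho$ we can compute all five differences $s_x^{(j)}-s_{x'}^{(j)}$. These give the entries themselves and the five symbols, hence (1), and also $\rho'$ and $e$. The new array is separating because the five arrays are. \qed

\section{Covering almost all differences}

In the following lemma, ``determines'' refers to a rule that is the same for all rows and columns.

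\begin{lemma}\label{tiles}
Let $Q,L,J$ be positive integers, $0<\eps<1/2$ and $X=I_{Q+1}\times I_8\times I_L$. There are $M\leq(QLJ/\eps)^{O(1)}$ coprime to $2J$, a map $b:\Z_{8M}\to I_L$, and an array over $\Z_{8M}$ with at least $(1-\eps)M/(8L)$ columns, with the following properties. For rows $x=(i,a,y)$ and $x'=(i',a',y')$ with $i\neq i'$, put $s=s_x-s_{x'}$. Then $s_x\equiv a\pmod8$, and
\begin{itemize}
\item[$(1)$] $b(s-1)-(L-1)\leq y-y'\leq b(s)$;
\item[$(2)$] $s$ determines the integer $a-a'$;
\item[$(3)$] $(s,i,i')$ determines $s_x$ and $s_{x'}$;
\item[$(4)$] $(s,i,i',y-y')$ determines $y$, $y'$ and the column.
\end{itemize}
\end{lemma}

\Proof Define $\theta:I_{2L}\to I_L$ by $\theta(z)=\min(z,2L-1-z)$. Put $\theta_1=\theta_2=\theta_3=\theta$ and $\theta_4=L-1-\theta$. For $\delta\in I_2$, let $\iota_j(c,\delta)$ be the preimage of $c$ under $\theta_j$ that lies in $\delta L+I_L$. It is an affine function of $c$.

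Fix parameters $\ell\in I_L$, $\delta_1,\delta_2\in I_2$ and $f_1,f_2\in I_{2L}$. We define symmetric matrices $A^1,\dots,A^4$ over $I_{2L}$ by giving their $(x,x')$ entries according to $r=a-a'\bmod8$.
\begin{itemize}
\item If $r=0$ then $A^1=y+y'+\delta_1$, and if $r=4$ then $A^4=y+y'+\delta_1$. In either case the other three entries are, in order, $\ell+L\delta_2$, $f_1$, $f_2$.
\item If $r\in\{1,2,3\}$ then $A^r=\iota_r(c_1,\delta_1)$ and $A^{r+1}=\iota_{r+1}(c_2,\delta_2)$, where
$$(c_1,c_2)=\begin{cases}(L-1-y',\ \ell)&\mbox{if }y\leq\ell,\\(\ell,\ L-1-y')&\mbox{if }y>\ell.\end{cases}$$
The other two entries are $f_1,f_2$.
\item The entries with $r\in\{5,6,7\}$ are given by symmetry.
\end{itemize}
Split the rows into 16 classes according to $a$ and to whether $y\leq\ell$. Between two classes each entry is affine in $y,y'$. Thus the ranks are bounded by an absolute constant.

Let $q$ be the least prime exceeding $\max(|X|,100/\eps)$, and put $K=\lfloor(q-1)/8\rfloor$. Choose an injection $\gamma:\Z_8\times I_K\to\F_q^*$ with $\gamma(a+4,z)=-\gamma(a,z)$. For a further parameter $z\in I_K$ define
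$$B_{xx'}=\begin{cases}(i-i')\gamma(a,z)&\mbox{if }r=0,\\ \gamma(a,z)&\mbox{if }r\in\{1,2,3,4\},\\-\gamma(a',z)&\mbox{if }r\in\{5,6,7\}.\end{cases}$$
This is a skew-symmetric matrix of bounded rank.

Apply Lemma \ref{round} to $A^j$ with $\xi=\xi_j$, where $(\xi_1,\xi_2,\xi_3,\xi_4)=(1,1,3,2)$, obtaining $M_j$ and $\sigma_j$. Apply the skew case of Lemma \ref{basic} to $B$, obtaining $M_5$ and $\sigma_5$. Use error $\eps/10$, and take the moduli coprime to each other and to $2J$. The moduli and maps do not depend on the parameters. Put $M=M_1\cdots M_5$. For every choice of the parameters, combine one column of each array in all ways by the Chinese remainder theorem. The number of columns is at least
$$16L^3K\cdot\frac{(1-\eps/10)^5M}{(2L)^4q}\geq\frac{(1-\eps)M}{8L}.$$

For $s\equiv\pm(j-1),\pm j\pmod8$ we have $\|\xi_js/8\|\leq1/4$. For these $s$ put $Y_j(s)=\theta_j(\sigma_j(\lfloor\xi_js/8\rceil))$. This is an even function. Moreover $Y_j(s)=Y_j(s+1)$ for $s\equiv j-1$ and for $s\equiv-j$, since the two nearest integers agree. For $1\leq j\leq4$ define
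$$b(s)=Y_j(s)\ \mbox{ if }s\equiv j-1,\qquad b(s)=L-1-Y_j(s)\ \mbox{ if }s\equiv-j\pmod8.$$
Then $b(-s-1)=L-1-b(s)$. So (1) is unchanged when the rows are exchanged, and we may assume $0\leq r\leq4$. Now use Lemma \ref{round}(2). For $r\in\{0,4\}$, (1) reads $|y-y'|\leq\theta(y+y'+\delta_1)$. For $r\in\{1,2,3\}$ it reads $c_1-(L-1)\leq y-y'\leq c_2$. Both follow from the definitions.

If $r\neq0$, then $\sigma_5(s)=B_{xx'}$ gives $a,a',z$. If $r=0$, then $a-a'=0$, and we obtain $a,a',z$ once $i-i'$ is known. This proves (2). Lemma \ref{round}(1) and the planar difference set modulo $M_5$ now give (3), together with the four entries $A^j_{xx'}$.

For (4) we may again assume $0\leq r\leq4$. If $r\in\{0,4\}$, the parity of $y-y'$ reveals $\delta_1$, and then $y,y'$ and the other parameters follow. If $r\in\{1,2,3\}$, we know $c_1,c_2,\delta_1,\delta_2,f_1,f_2$. In both cases of the definition, $c_1+c_2-(L-1)=\ell-y'$. Comparing this with $y-y'$ decides whether $y\leq\ell$, and then $\ell,y',y$ follow. The rows and all parameters are now known, so the separating property gives the column. \qed

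From here on we treat the two problems together. All graphs are $\kappa$-partite, with parts numbered $1,\dots,\kappa$, and a {\em clique} has one vertex in each part. We write $K[V]$ for the complete $\kappa$-partite graph whose parts are copies of $V$. When vertices carry labels in $\Z_v$, an edge with labels $x,y$ in parts $i<j$ gives an {\em item}, defined as follows.
\begin{itemize}
\item {\em Frame case.} Here $\kappa=k+1$, $v=(k-1)u$, $u\equiv1\pmod k$ and $N=u\Z_v$. The item is the pair $\{\pm(x-y)\}$ if $j\leq k$, and the coset $x-y+N$ if $j=k+1$. Pairs and cosets are two distinct {\em colours} of items.
\item {\em Matrix case.} Here $\kappa=k$, $v$ is odd and $N=\{0\}$. The item is the pair $\{\pm(x-y)\}$, marked with the colour $(i,j)$.
\end{itemize}
Let $E$ be the set of items not contained in $N$. Any involution of $\Z_v$ lies in $N$, so each pair in $E$ has two elements. A {\em block} is a labelled clique whose edges give distinct items of $E$. A set of items is {\em decomposable} if it is a disjoint union of item sets of blocks.

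In the frame case, translate each block so that its last label is $0$, and delete that label. This identifies decompositions of $E$ with elementary FDFs. In the matrix case, the blocks of a decomposition of $E$, their negatives and the zero vector are the columns of a DM.

Call a set of items {\em proportional} if its colours occur in the same proportions as in a clique. The set $E$ is proportional.

\begin{proposition}\label{cells}
There is an absolute constant $c_0$ such that, for $m\geq1$, $0<\eps<1/2$ and $v\geq(km/\eps)^{c_0}$, there is a family of labelled copies of $K[I_m]$ whose edges give distinct items of $E$ and miss at most $\eps v$ of all items.
\end{proposition}

\Proof Let $\eta$ be a sufficiently small constant multiple of $\eps/k^2$.

In the frame case choose a prime $Q\equiv1\pmod{k-1}$ with $(k/\eta)^2\leq Q\leq(k/\eta)^{O(1)}$, and put $D=Q^2-1$. We use Bose's set \cite{bose}: identify $\F_{Q^2}^*$ with $\Z_D$, and let $g_1,\dots,g_Q$ correspond to the elements of $\omega+\F_Q$, where $\omega\notin\F_Q$. They have distinct differences and lie in distinct cosets of the subgroup $H$ of order $Q-1$. Let $T$ be a transversal in $H$ of its subgroup of order $k-1$. Then the elements $g_i-h$, $h\in T$, are distinct modulo $D/(k-1)$.

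In the matrix case put $Q=k$ and $T=\emptyset$, and let $D$ be the least prime exceeding $k/\eta$. We carry out the construction below for each vector $(g_i)=(ir)$ over $\Z_D$ with $1\leq r\leq(D-1)/2$.

Let $L$ be a sufficiently large fixed power of $\lceil km/\eta\rceil$. Apply Lemma \ref{tiles} with $J=D$ and error $\eta$. Put $\Delta=v/(8MD)$, a real number, and let $P$ be the greatest prime at most $\Delta/(L+2)$. If $c_0$ is large, then $P>Q$ and $PL=(1-O(\eta))\Delta$.

Fix a column and $w\in\Z_P$. To a row $x=(i,a,y)$ and an element $g\in\Z_D$ attach $t_x\in\Z_{8MD}$, defined by $t_x\equiv s_x\pmod M$ and $t_x\equiv a+8g\pmod{8D}$, and the label
$$\lfloor\Delta t_x\rfloor+Py+(iw\bmod P)\in\Z_v.$$
For $1\leq i\leq Q$, let $V_i$ consist of the rows with first coordinate $i$, labelled using $g=g_i$. For $h\in T$, let $V'_h$ be a copy of the rows with first coordinate $0$, labelled using $g=h$. Join each $V_i$ completely to every other $V_{i'}$ and to every $V'_h$.

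We claim that all edges of all these graphs give distinct items. By Lemma \ref{tiles}(1), the difference of the labels of an oriented edge with $t=t_x-t_{x'}$ lies, modulo $v$, in
$$J_t=\big[\Delta t+P(b(t-1)-L),\ \Delta t+P(b(t)+1)\big].$$
The intervals $J_t$, $t\in\Z$, are disjoint because $\Delta>P(L+1)$, and $J_{t+8M}=J_t+8M\Delta$. So a difference modulo $v$ determines $t$ modulo $8MD$, and a coset of $N$ determines $t$ modulo $8MD/(k-1)$. In both cases we know $s_x-s_{x'}$, and hence $a-a'$. We therefore know $g-g'$ modulo $D$, respectively modulo $D/(k-1)$.

In the frame case this identifies the two vertex classes, in order. In the matrix case, together with the colour, it identifies $r$ and the orientation. Lemma \ref{tiles}(3) now gives $t_x$ and $t_{x'}$. By subtraction we recover the integer
$$P(y-y')+(iw\bmod P)-(i'w\bmod P),$$
whose absolute value is below $\Delta\leq v/(8(k-1))$. Its residue modulo $P$ gives $w$, and then we obtain $y-y'$. Lemma \ref{tiles}(4) proves the claim.

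Each choice of $(g_i)$ and of two classes contributes, over all columns and all $w$, at least $(1-\eta)8MLP=(1-O(\eta))v/D$ edges. So the edges between the $V_i$ give all but a proportion $O(\eta)$ of the pairs in each colour.

In the matrix case the graphs are already complete $\kappa$-partite. In the frame case put $n_j=\lfloor Q/k^j\rfloor$. Split the $Q$ classes $V_i$ into $k$ sets of $n_1$ classes, split each of these into $k$ sets of $n_2$ classes, and so on, discarding remainders. Since $\sum_{j\geq1}n_j\leq(Q-1)/(k-1)=|T|$, we can reserve $n_j$ of the classes $V'_h$ for level $j$. Each splitting at level $j$, together with the reserved classes, gives a complete $(k+1)$-partite graph with parts of size $8Ln_j$. These graphs are edge-disjoint. At most $kQ$ pairs of classes are lost at each level, which is a proportion $O(\eta)$ in total.

Finally, a complete $\kappa$-partite graph with parts of size $n\geq8L$ contains $K[\F_p\times I_m]$, where $p$ is the greatest prime at most $n/m$. This loses a proportion $O(\eta)$ of its edges. The cliques $i\mapsto y+iz$ of $K[\F_p]$ split it into copies of $K[I_m]$. Discard the at most $k^2$ copies that give an item outside $E$. The remaining items form a proportional set, so they include all but a proportion $O(\eta)$ of every colour. \qed

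\section{Decompositions of balanced graphs}

A multigraph is {\em balanced} if each vertex has the same degree into each of the other parts. Any multigraph that is an integer combination of cliques is balanced. A graph is {\em decomposable} if it is an edge-disjoint union of cliques.

If $U$ is a vector space over $\F_p$, with $p\geq\kappa$ prime, the {\em lines} $i\mapsto y+iz$ $(y,z\in U)$ decompose $K[U]$. By symmetry, $K[U]-B$ is decomposable for every clique $B$. In $K[U\times W]$ we call the second coordinate of a vertex its {\em height}. The copy of $K[W]$ lying over a line of $K[U]$ is the {\em bundle} of that line.

A {\em square} is a signed sum of edges $xy-xy'-x'y+x'y'$, with $x,x'$ in one part and $y,y'$ in another. After choosing any vertex in each remaining part, we can write it as a signed sum of four cliques.

Let $F$ be balanced. List the vertices of part $i$ as $x_{1i},\dots,x_{ni}$, repeating each as often as its degree into another part. The length $n$ is the same for all parts. The edges between parts $i<j$ are $x_{ti}x_{\pi_{ij}(t)j}$, $1\leq t\leq n$, for some permutation $\pi_{ij}$. Let $b_t=(b_{t1},\dots,b_{t\kappa})$, $1\leq t\leq n$, be arbitrary cliques, and obtain $b_t^i$ from $b_t$ by replacing $b_{ti}$ with $x_{ti}$.

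\begin{lemma}\label{signed}
The signed graph $F-\sum_t\big(\sum_ib_t^i-(\kappa-1)b_t\big)$ is a signed sum of the following squares:
\begin{itemize}
\item[$(1)$] for each edge $x_{ti}x_{t'j}$ of $F$, a square on $x_{ti},b_{t'i},x_{t'j},b_{tj}$;
\item[$(2)$] for each $i<j$, at most $n$ squares on vertices $b_{ti},b_{t'i},b_{rj},b_{r'j}$ with $t\neq t'$ and $r\neq r'$, each index occurring in at most four of them.
\end{itemize}
\end{lemma}

\Proof Subtracting the squares (1) leaves $\sum_{i<j}(M_{\rm id}-M_{\pi_{ij}})$, where $M_\pi=\sum_tb_{\pi(t)i}b_{tj}$. Every permutation is a product of two permutations of order at most two. Multiplying $\pi$ by such a permutation changes $M_\pi$ by one square for each transposition. \qed

\begin{lemma}\label{hole}
There is an absolute constant $c$ with the following property. Let $q\geq\kappa^3$ be prime and let $U\subset V$, with $|U|=q$ and $|V|=q^c$. For every balanced subgraph $F$ of $K[U]$, both $(K[V]-K[U])\cup F$ and $K[V]-F$ are decomposable.
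\end{lemma}

\Proof The second assertion is the first one for $K[U]-F$. Take $U=\F_q$, and call a clique of $K[U]$ an {\em arc} if no three of its vertices lie on a line. Three vertices in different parts, one of them chosen uniformly and independently, are collinear with probability $1/q$. Since $4\binom\kappa3<q$, we can choose the $b_t$, and the extensions of the squares, so that Lemma \ref{signed} expresses $-F$ as a signed sum of $q^{O(1)}$ arcs.

The translates of an arc $B$ by all lines are arcs that decompose $K[U]$. Replace each negative term $-B$ by the sum of the other translates. This gives
$$F+\sum_{B\in\Phi}B=\mu K[U]$$
for a multiset $\Phi$ of arcs, with $|\Phi|,\mu\leq q^{O(1)}$.

Write $V=U\times W$, where $W=\F_q^{c-1}$ and $c$ is large and odd, and identify $U$ with $U\times\{0\}$. Give each member of $\Phi$ and each edge of $F$ its own nonzero height. For $B\in\Phi$, lift all vertices of $K[U]$ outside $B$ to its height, and take the resulting copy of the decomposable graph $K[U]-B$. For an edge of $F$, take the line through it and lift its other $\kappa-2$ vertices to its height. Remove all these edge-disjoint graphs from $(K[V]-K[U])\cup F$.

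Consider one bundle $K[W]$, and let $O$ be its clique at height $0$. What remains of it is the complement of the union of $O$ and $q^{O(1)}$ further cliques. These cliques meet $O$ in at most two vertices and are vertex-disjoint outside $O$. Each edge of $O$ lies in exactly $\mu$ of them. Up to isomorphism this configuration depends only on the intersections with $O$, so we may place the other vertices as we please.

Choose two-dimensional subspaces $W_1,W_2,\dots$ of $W$ meeting pairwise in $0$; at least $q^{c-3}$ are available. The graphs $K[W_j]$ share only $O$, and the edges outside them are decomposed by lines. A clique meeting $O$ in at most one vertex can be placed as a line in its own $K[W_j]$.

Divide the other cliques into $\mu$ sets, each covering the edges of $O$ once, and give each set its own $W_j\cong\F_q^2$. The cliques $l\mapsto y+lz+(l^2,l^3)$ decompose $K[W_j]$. The one through the vertices of $O$ in parts $i$ and $i'$ is
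$$l\mapsto(l-i)(l-i')\cdot(1,\ l+i+i').$$
For $l\notin\{i,i'\}$ this vector is nonzero and determines $\{i,i'\}$. So these $\binom\kappa2$ cliques have the required configuration, and the other cliques of this decomposition cover the rest of $K[W_j]$. \qed

We now show that a sparse set of items can be avoided while the set of uncovered items is made far smaller still.

\begin{proposition}\label{robust}
There is an absolute constant $c_1$ with the following property. Let $0<\eps\leq k^{-c_1}$ and $v\geq(k/\eps)^{c_1}$. If $E'\subseteq E$ is proportional and $|E\setminus E'|\leq v/k^{c_1}$, then some decomposable subset of $E'$ contains all but at most $\eps v$ items of $E'$.
\end{proposition}

\Proof Choose a prime $p$ with $\kappa<p\leq2\kappa$. Choose a prime $q=k^{O(1)}$ large enough for Step 3, and put $w=q^c$. Let $\eta=k^{-c_2}$, where $c_2$ is a large constant to be fixed before $c_1$. Let $m=p^nw$ be least with $n\geq1$ and $m\geq1/(\eps\eta^2)$. Take the graphs of Proposition \ref{cells} and identify each with $K[\F_p^n\times I_w]$. We regard them as vertex-disjoint and identify their edges with the corresponding items.

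A {\em state} is a partition of $E'$ into a decomposable set, a union of bundles called {\em intact}, and a remainder $Z$. The remainder is necessarily proportional. We prove the following claim.

\smallskip
\noindent{\bf Claim.} {\em If $|Z|>\eps v$ and at most $\eta v$ items lie outside the intact bundles, then there is a new state with remainder of size at most $|Z|/2$, in which at most $k^{O(1)}|Z|$ bundles have ceased to be intact.}
\smallskip

This suffices. Start with all bundles contained in $E'$ intact and with the decomposable set empty. The remainders decrease geometrically, so at most $k^{O(1)-c_1}v\leq\eta v$ items ever lie outside the intact bundles. When $|Z|\leq\eps v$, decompose the intact bundles.

\smallskip
{\em Step 1: covering $Z$.} For each item of $Z$, label two vertices of a clique so as to give that item, and label the other vertices independently and uniformly. Call the other edges of these cliques {\em tokens}; each has a uniformly distributed difference. Accept a clique if its tokens give distinct items that lie in intact bundles and are given by no other token. An accepted clique is a block. Each clique is rejected with probability at most $k^{O(1)}\eta$. Let $F$ be the graph formed by the items of the accepted tokens.

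Since $Z$ is proportional, the numbers of tokens in the colours are proportional too. Hence every item of $E$ receives the same expected number $\lambda$ of tokens, where $|Z|/v\leq\lambda\leq k^2|Z|/v$. The number of tokens on the edges from a vertex $x$ into part $j$ is a sum of independent variables with values in $[0,\kappa^2]$. Its mean is $\lambda m\geq\eta^{-2}$, so its standard deviation is at most $\kappa\sqrt{\lambda m}\leq\kappa\eta\lambda m$. Writing $d_j(x)$ for the corresponding degree in $F$, we obtain
$$\mathbb E\sum_{x,j}\big(1+|d_j(x)-\lambda m|\big)\leq k^{O(1)}\eta|Z|.$$

In each copy of $K[I_m]$ choose integers $d(x)\geq\max(\lambda m,\max_jd_j(x))$ with the same sum over each part, this sum being as small as possible. Add {\em dummy} edges, with repetitions allowed, to raise every $d_j(x)$ to $d(x)$. The dummy edges form a multigraph $F'$ such that $F+F'$ is balanced and $\mathbb E|F'|\leq k^{O(1)}\eta|Z|$.

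\smallskip
{\em Step 2: a random signed decomposition.} Apply Lemma \ref{signed} to $F+F'$ in each copy, taking the $b_t$ to be independent uniform lines at height $0$. Call the signed squares and the cliques $b_t^i$ {\em terms}. Assign each term to an edge of $F+F'$ in the same copy, with at most four terms per edge, as follows. A square of type (1) goes to its own edge. The clique $b_t^i$ goes to an edge at the listed vertex $x_{ti}$. The squares of type (2) go to distinct edges.

Two terms are {\em related} if they involve a common $b_t$ or are assigned to tokens of the same clique. Each term is related to $O(k^2)$ terms, including itself.

For each term there are a line $\beta$ and vectors $a,b\in\F_p^n$ such that its vertices in part $l$ project into $\beta(l)+\langle a,b\rangle$. For a square on $x,x',y,y'$, take the line through $x,y$, and put $a=x'-x$, $b=y'-y$ after projection. In type (1), $xy$ is taken to be the assigned edge. For $b_t^i$, take $\beta=b_t$, $a=x_{ti}-b_{ti}$ and $b=0$. The complete $\kappa$-partite graph on the sets $\beta(l)+\langle a,b\rangle$ is the {\em flat} of the term. Its lines are $\beta+fa+gb$, for the $p^4$ pairs of affine functions $f,g:\F_p\to\F_p$.

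A {\em pencil} through a line $\beta$ is a set $\{\beta+fz:z\in\F_p^n\}$ with $f\neq0$; there are $p+1$ of them. Let $\mu(\beta,\cdot)$ be the sum of $p+3$ distributions on the lines of the same copy: the point mass at $\beta$, the uniform distribution on each pencil through $\beta$, and the uniform distribution on all lines. The function $\mu$ is symmetric.

Condition on Step 1, fix $f,g$, and consider a term assigned to an edge $e$ lying over the line $\beta_e$. The distribution of $\beta+fa+gb$ is one of the summands of $\mu(\beta_e,\cdot)$, for the following reasons.
\begin{itemize}
\item In type (1), $\beta=\beta_e$, while $a,b$ are independent and uniform.
\item In type (2), $\beta,a,b$ are independent and uniform.
\item For $b_t^i$, the line is uniform among the lines through the projection of $x_{ti}$ if $f(i)=1$, and uniform among all lines otherwise.
\end{itemize}
Over the randomness of Step 1, a given token $e$ falls in a given bundle with probability at most $k^{O(1)}/v$. By the symmetry of $\mu$,
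\begin{equation}\label{spread}
\mathbb E\,\mu(\beta_e,\beta')\leq k^{O(1)}/v\quad\mbox{for every line }\beta'.
\end{equation}
Here $e$ need not be accepted, and $\mu(\beta_e,\cdot)=0$ if $e$ falls in no bundle.

Call a term {\em bad} if one of the following holds, and {\em good} otherwise:
\begin{itemize}
\item it is assigned to a dummy edge;
\item its flat contains a line whose bundle is not intact;
\item its flat shares a line with the flat of an unrelated term assigned to a token.
\end{itemize}
There are at most $4|F'|$ terms of the first kind. By (\ref{spread}), the expected number of further terms of the second kind is at most $k^{O(1)}\eta|Z|$. Unrelated terms are independent given Step 1, and tokens of different cliques are independent. Summing (\ref{spread}) over pairs of such tokens bounds the expected number of further terms of the third kind by $k^{O(1)}|Z|^2/v\leq k^{O(1)}\eta|Z|$. Thus, if $c_2$ is large, there is an outcome with
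\begin{equation}\label{half}
\#\{\mbox{rejected cliques}\}+\kappa^2w^2p^4\,\#\{\mbox{bad terms}\}\leq|Z|/2.
\end{equation}
Fix it. Call a bundle {\em spoiled} if its line lies in the flat of a bad term.

\smallskip
{\em Step 3: repairing the bundles.} A {\em section} of a flat is a copy of it obtained by giving a height to each vertex. A section meets each bundle in a clique or in no edge. If $B$ is a clique of a section $S$, then $S-B$ is decomposable.

Write each good term as a signed sum of at most four cliques over its flat. Replace each negative clique $-B$ by the cliques decomposing $S-B$, for some section $S$ through $B$. Modulo sections, the term is now a sum of at most $4p^4$ cliques over its flat, which we call its {\em list}.

For each listed clique $B$, choose a height $h_B$ and let $S_B$ be the section through $B$ whose other vertices have height $h_B$. We require $h_B$ to differ from all heights occurring in related terms and in their lists, and from $h_{B'}$ for every other member $B'$ of those lists. This excludes $O(k^7)$ heights, so the choices can be made greedily when $q$ is large enough.

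Every edge of $S_B-B$ has an end at height $h_B$. If a good term shares a bundle with another good term, or with the type (1) square of an edge of $F$, then the two terms are related. Hence the graphs $S_B-B$ are edge-disjoint from each other and from $F$. They lie in intact bundles. Add them, and the accepted blocks, to the decomposable set.

By Lemma \ref{signed}, $F+F'+\sum_B(S_B-B)$ is an integer combination of sections, of the cliques $b_t$, and of bad terms. An unspoiled bundle meets neither $F'$ nor a bad term. The edges now used in it therefore form an integer combination of cliques, and so a balanced graph. All terms whose flats contain its line are pairwise related, so this graph has $O(k^6)\leq q$ non-isolated vertices in each part. By Lemma \ref{hole}, the rest of the bundle is decomposable.

Complete in this way every unspoiled bundle whose line lies in some flat. The bundles whose lines lie in no flat keep their status. The new remainder consists of items of $Z$ with rejected cliques and of edges of spoiled bundles, so it has size at most $|Z|/2$ by (\ref{half}). Also $|F'|\leq|Z|$ by (\ref{half}), so the flats contain at most $k^{O(1)}|Z|$ lines. This proves the claim. \qed

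\section{Asymptotic existence of FDFs and DMs}

When $v$ is even, call an item {\em odd} if all its elements are odd residues. Split each colour into its odd items and its other items, and call the nonempty sets so obtained {\em classes}. When $v$ is odd, the classes are the colours. The {\em profile} of a set of items is the vector counting its items in each class.

Let ${\bf p}_j$ be the profile of a block whose last label is $0$ and which has $j$ odd labels. When $v$ is odd there is only one profile, ${\bf p}_0$. Let $\Lambda$ be the lattice generated by these vectors. Every set with profile in $\Lambda$ is proportional.

The entries of ${\bf p}_j$ are polynomials in $j$ of degree at most two, so $\Lambda$ is generated by the ${\bf p}_j$ with $j\leq2$. Every ${\bf x}\in\Lambda$ is an integer combination of these generators with coefficients of size at most $k^{O(1)}(1+\|{\bf x}\|_1)$. To see this, take a maximal independent set of generators, reduce the other coefficients modulo one of its nonzero maximal minors, and use Cramer's rule.

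\begin{lemma}\label{absorber}
There is an absolute constant $c_3$ with the following property. Let $v\geq k^{c_3}$, let $S\subset E$ have profile ${\bf p}_j$, and let $Y\subset E$ with $|Y|\leq v/k^{c_3}$. Then there is $A\subset E\setminus(S\cup Y)$ with $|A|\leq k^{O(1)}$ such that both $A$ and $A\cup S$ are decomposable.
\end{lemma}

\Proof Take a labelled clique $B$ whose labels are distinct modulo $N$. In the matrix case any such clique will do. In the frame case let the last label be $0$ and let the other labels represent the cosets in $S$, with $j$ of them odd if $v$ is even. This parity condition is automatic if $u$ is even. If $v$ is even and $u$ is odd, each coset contains residues of both parities.

Match the edges of $B$ that give pairs with the pairs in $S$, respecting classes. Suppose that an edge with labels $x,y$ is matched with $\{\pm e\}$. Then $y-x-e=2d$ for some $d\in\Z_v$. Join its ends by a path of seven edges that alternates between their two parts and has six new vertices. Label the path with successive increments
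$$z_1,\ z_1,\ z_2,\ z_2,\ e,\ z_3,\ z_3,\qquad\mbox{where }z_3=d-z_1-z_2$$
and $z_1,z_2$ are variables used only for this path. Extend its second, fourth and sixth edges to cliques, using new vertices.

Let $F_0$ be the union of all these cliques. Obtain $F_1$ from $F_0\cup B$ by deleting the matched edges and the even-numbered path edges, and adding the odd-numbered path edges. In $F_1$ each vertex has one neighbour in each other part, so $F_0$ and $F_1$ are both balanced. The items of $F_1$ are those of $F_0$ together with $S$.

Embed these graphs in $K[U]$, where $|U|$ is a prime between $\kappa^3$ and $2\kappa^3$, and let $\Gamma=K[V]-K[U]$ be as in Lemma \ref{hole}. Label each vertex outside $B$ and the paths by its own variable, and call these vertices {\em free}. The graphs $\Gamma\cup F_0$ and $\Gamma\cup F_1$ are decomposable. It therefore suffices to choose the variables so that the edges of $\Gamma\cup F_0$ give distinct items of $E\setminus(S\cup Y)$; these items will form $A$.

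Choose the variables uniformly at random. Each of these edges has a free end or is an even-numbered path edge, so its difference is a nonconstant affine form $f$. The six inner vertices of a path have coefficient vectors
$$(1,0),\ (2,0),\ (2,1),\ (2,2),\ (2,2),\ (1,1)$$
in $(z_1,z_2)$, and the two with equal coefficients differ by $e\notin N$. So the labels of two non-free vertices differ by a nonconstant form or by a constant outside $N$. It follows that, for two distinct edges with forms $f,f'$, each of $f\pm f'$ is nonconstant or is a constant outside $N$.

All coefficients have absolute value at most $4$, so a nonconstant form takes a given value with probability at most $4/v$. The total failure probability is at most $k^{O(1)}(1+|Y|)/v<1$. \qed

\begin{lemma}\label{template}{\rm(Montgomery \cite[Lemma 10.7]{mont})}
For all sufficiently large $h$ there is a bipartite graph of maximum degree at most $100$, with sides $X$ and $Y\cup Z$, where $|X|=3h$ and $Y,Z$ are disjoint sets of size $2h$, such that $X$ has a perfect matching onto $Y\cup Z'$ for every $h$-subset $Z'$ of $Z$.
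\end{lemma}

\begin{theorem}\label{exact}
There is an absolute constant $C$ such that, for $v\geq k^C$, the set $E$ is decomposable if and only if its profile lies in $\Lambda$.
\end{theorem}

\Proof Necessity is clear. For sufficiency put $\delta=k^{-c_4}$, where $c_4$ is a large constant and $C$ is much larger. Put
$$g=\lfloor\delta v\rfloor,\qquad h=\lfloor\delta^2v\rfloor,\qquad T=\lfloor\delta^3v\rfloor,\qquad\eps=\delta^4.$$
Let ${\bf n}$ be $T$ times the sum of the generators ${\bf p}_j$, $j\leq2$. Let $R$ consist of all items of $E$ given by a difference in
$$[-2g,2g]\ \cup\bigcup_{|i|\leq v/g}[ig-h,\ ig+h].$$
Then $|R|\leq k^{O(1)}\delta v$, and $R$ contains at least $g/4$ items of each class.

We first find $A\subset E\setminus R$, with $|A|\leq k^{O(1)}\delta v$, such that
\begin{equation}\label{flex}
A\cup(R\setminus U)\mbox{ is decomposable for every }U\subset R\mbox{ with profile }{\bf n}.
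\end{equation}
For each class $\gamma$, let $R_\gamma$ be its part of $R$, and take the graph of Lemma \ref{template} with parameter $|R_\gamma|-n_\gamma$. Since $|R_\gamma|\geq2n_\gamma$, we may identify $R_\gamma$ with a subset of $Z$ and delete the rest of $Z$. Identify $Y$ with new items of class $\gamma$. To each $x\in X$ attach a set $F_x$ of new items that has a profile ${\bf p}_j$ once an item of class $\gamma$ is added. For each edge $xe$, apply Lemma \ref{absorber} to $F_x\cup\{e\}$, obtaining a set $A_{xe}$ that avoids $R$ and all the other chosen sets. Only $k^{O(1)}\delta v$ items ever have to be avoided.

Let $A$ be the union of all the sets $Y$, $F_x$ and $A_{xe}$. Given $U$, match $X$ onto $Y\cup(R_\gamma\setminus U)$ in each class. Decompose $A_{xe}\cup F_x\cup\{e\}$ for the matching edges, and $A_{xe}$ alone for the other edges. This proves (\ref{flex}). In particular, the profile of $A\cup R$ lies in $\Lambda$.

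Apply Proposition \ref{robust} to $E'=E\setminus(A\cup R)$. The set $E_0$ of uncovered items of $E'$ has size at most $\eps v$, and its profile lies in $\Lambda$.

Cover the items of $E_0$ one at a time. For an item given by the difference $ig+r$, with $0\leq r<g$ and $0\leq i\leq v/g$, put the labels $ig$ and $-r$ in two suitable parts. Choose the other labels uniformly in $[0,h]$. All the other differences lie in the set defining $R$. If $t$ items of $R$ have been used so far, then these differences give distinct unused items of $R$ except with probability at most $k^{O(1)}(t+1)/h<1$. In this way we cover $E_0$ using a set $U_0\subset R$ of at most $\kappa^2\eps v$ items.

The profile of $U_0$ lies in $\Lambda$, so it equals $\sum_{j\leq2}a_j{\bf p}_j$ with integers $|a_j|\leq k^{O(1)}\eps v\leq T$. For each generator, choose $T-a_j$ further blocks of profile ${\bf p}_j$ on unused items of $R$. The same estimate allows this, with last label $0$ and the other labels chosen in $[0,h]$ with prescribed parities. The used part of $R$ now has profile ${\bf n}$, and (\ref{flex}) completes the decomposition. \qed

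\noindent{\bf Proof of Theorem \ref{mainF} \ } An elementary FDF has $(u-1)/k$ base blocks, so we may assume $u\equiv1\pmod k$. By Theorem \ref{exact} and Proposition \ref{equiv}, it remains to decide when the profile of $E$ lies in $\Lambda$. If $k$ is even, then $v$ is odd and the profile is $\frac{u-1}k{\bf p}_0$.

Let $k$ be odd. Multiples of ${\bf p}_0$ adjust the number of blocks, so only the numbers of odd pairs and odd cosets matter. For ${\bf p}_j$ these are $(j(k-j),j)$ if $u$ is even, and $(j(k-j),0)$ if $u$ is odd. These vectors generate $2\Z\times\Z$ and $2\Z\times\{0\}$, respectively. Thus the only condition is that $E$ has an even number of odd pairs. That number is $\frac{k-1}2\lfloor u/2\rfloor$, which is odd exactly when $k\equiv3$ and $u\equiv2,3\pmod4$. \qed

\noindent{\bf Proof of Theorem \ref{mainD} \ } For odd $v$ the profile of $E$ is $\frac{v-1}2{\bf p}_0$, so Theorem \ref{exact} applies. For even $v$, the difference of any two rows of a DM would have sum $v/2$. Three rows would then give $v/2+v/2=v/2$ in $\Z_v$, which is false. \qed

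\section{Applications}

\subsection{Partitioned difference families and constant composition codes}

A $(G,K,\lambda)$ {\em partitioned difference family} (PDF) is a partition of $G$, with multiset of part sizes $K$, whose differences list each nonzero element $\lambda$ times. An $(n,M,d,K)_q$ {\em constant composition code} (CCC) is a $q$-ary code of length $n$, size $M$ and minimum distance $d$ in which every word has the same symbol frequencies $K$.

The translates by $N$ of the base blocks of an elementary FDF, together with $N$, form a PDF with $\lambda=k-1$ \cite{cfw}. A $(G,K,\lambda)$-PDF with $q$ parts gives a $(|G|,|G|,|G|-\lambda,K)_q$-CCC that is {\em optimal}, that is, of the largest possible size \cite[Construction 6]{dy}. Theorem \ref{mainF} therefore has the following consequence.

\begin{theorem}
Let $k\geq3$ and $u\geq k^C$ satisfy $(\ref{adm})$. Put $v=(k-1)u$ and $s=(v-k+1)/k$. There exist a $(\Z_v,[(k-1)^1k^s],k-1)$-PDF and an optimal $(v,v,v-k+1,[(k-1)^1k^s])_{s+1}$-CCC.
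\end{theorem}

\subsection{Frequency hopping sequences}

A frequency hopping sequence is {\em strictly optimal} if its partial Hamming autocorrelation attains the Lempel--Greenberger type lower bound for every window length; see \cite[Section 6.2]{cfw} for the bound. Bao and Ji \cite[Theorem 3.7]{bj} proved that, for $u\equiv1\pmod k$, such a sequence of length $(k-1)u$ over $((k-1)u+1)/k$ frequencies exists if and only if $\Z_{(k-1)u}$ has an elementary FDF with block size $k$. Hence we have the following characterization.

\begin{theorem}
Let $k\geq3$, $u\geq k^C$ and $u\equiv1\pmod k$. A strictly optimal frequency hopping sequence of length $(k-1)u$ over $((k-1)u+1)/k$ frequencies exists if and only if $(k,u)\not\equiv(3,2),(3,3)\pmod4$.
\end{theorem}

\subsection{Latin squares based on cyclic groups}

Subtract the first row of a $(\Z_v,k,1)$-DM from all its rows. The other rows $d_2,\dots,d_k$ become permutations of $\Z_v$, and the squares $(x,y)\mapsto d_i(x)+y$ are mutually orthogonal. Taking $k=\lfloor v^{1/C}\rfloor$ in Theorem \ref{mainD} gives the following result.

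\begin{theorem}
For every odd $v\geq3^C$ there are at least $v^{1/C}-2$ mutually orthogonal Latin squares of order $v$, each obtained by permuting the rows of the addition table of $\Z_v$.
\end{theorem}

\section{Concluding remarks}

Once the order of a cyclic group exceeds a fixed power of $k$, counting and parity are the only obstructions to elementary FDFs and to difference matrices. Some power is needed, since a nontrivial elementary FDF has $u>k$ and a nontrivial difference matrix has $v\geq k$. The exponent given by our proof is very large, and we have not tried to estimate it. In particular, the proof decides none of the small open cases discussed in \cite{cfw}.

Section 3 uses long intervals and so depends on the group being cyclic. We do not know whether a polynomial threshold holds uniformly over all abelian groups. A test case is $\Z_n^t$, where $n$ is a product of small primes and $t$ is about $\log n$.

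\begin{thebibliography}{99}
\bibitem{bhp} R.C. Baker, G. Harman and J. Pintz, The difference between consecutive primes II, Proc. London Math. Soc., 83 (2001), 532--562.
\bibitem{bj} J. Bao and L. Ji, Frequency hopping sequences with optimal partial Hamming correlation, IEEE Trans. Inform. Theory, 62 (2016), 3768--3783.
\bibitem{bklot} B. Barber, D. K\"uhn, A. Lo, D. Osthus and A. Taylor, Clique decompositions of multipartite graphs and completion of Latin squares, arXiv:1603.01043.
\bibitem{bose} R.C. Bose, An affine analogue of Singer's theorem, J. Indian Math. Soc., 6 (1942), 1--15.
\bibitem{b99} M. Buratti, Old and new designs via difference multisets and strong difference families, J. Combin. Des., 7 (1999), 406--425.
\bibitem{byw} M. Buratti, J. Yan and C. Wang, From a 1-rotational RBIBD to a partitioned difference family, Electron. J. Combin., 17 (2010), R139.
\bibitem{bz} M. Buratti and F. Zuanni, $G$-invariantly resolvable Steiner 2-designs which are 1-rotational over $G$, Bull. Belg. Math. Soc., 5 (1998), 221--235.
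\bibitem{chee} Y.M. Chee, A $G$-invariant Erd\H{o}s--Hanani theorem with applications to optical orthogonal and constant-weight codes, arXiv:2610.10973.
\bibitem{cfw} S. Costa, T. Feng and X. Wang, Frame difference families and resolvable balanced incomplete block designs, Des. Codes Cryptogr., 86 (2018), 2725--2745.
\bibitem{dp} M. Delcourt and L. Postle, Refined absorption: a new proof of the existence conjecture, arXiv:2402.17855.
\bibitem{dy} C. Ding and J. Yin, Combinatorial constructions of optimal constant-composition codes, IEEE Trans. Inform. Theory, 51 (2005), 3671--3674.
\bibitem{evans} A.B. Evans, Orthogonal Latin Squares Based on Groups, Springer, 2018.
\bibitem{keevash} P. Keevash, The existence of designs, arXiv:1401.3665; A short proof of the existence of designs, arXiv:2411.18291.
\bibitem{lll} S. Li, Y. Li and G. Luo, Asymptotically optimal difference bases in finite abelian groups, arXiv:2612.50646.
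\bibitem{linnik} Yu.V. Linnik, On the least prime in an arithmetic progression I, Mat. Sbornik, 15 (1944), 139--178.
\bibitem{lfwz} H. Liu, T. Feng, X. Wang and M. Zhang, Perfect difference families, perfect systems of difference sets and their applications, arXiv:2510.20446.
\bibitem{mont} R. Montgomery, Spanning trees in random graphs, Adv. Math., 356 (2019), 106793.
\bibitem{mp} A. M\"uyesser and A. Pokrovskiy, A random Hall--Paige conjecture, arXiv:2204.09666.
\bibitem{pr} K.T. Phelps and A. Rosa, Steiner triple systems with rotational automorphisms, Discrete Math., 33 (1981), 57--66.
\bibitem{singer} J. Singer, A theorem in finite projective geometry and some applications to number theory, Trans. Amer. Math. Soc., 43 (1938), 377--385.
\bibitem{wilson} R.M. Wilson, Constructions and uses of pairwise balanced designs, Math. Centre Tracts, 55 (1974), 18--41.
\end{thebibliography}

\end{document}
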